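\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\rR}{\mathrm R}
\newcommand{\rI}{\mathrm I}
\newcommand{\rt}{\mathrm t}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}

\begin{document}

\title{On the optimality of Pfaffian formulas for the Ising model}
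\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kac--Ward formula writes the Ising partition function of a planar graph as one Pfaffian, and that of a graph of genus $g$ as a sum of $4^g$ Pfaffians. We prove that these numbers are optimal in a very large class of formulas: the matrices may have any size and any complex entries, provided each edge weight enters through a matrix of rank two, and limits are allowed. One Pfaffian suffices if and only if the graph is planar. On a closed surface of Euler characteristic $\chi$, every graph of large face-width requires exactly $2^{2-\chi}$ Pfaffians. For the cubic lattice, and for the square lattice with diagonal interactions or a magnetic field, the number of terms is exponential in the volume, even if rank two is replaced by any bounded rank. We also deduce that the energy density field is a Pfaffian process only on planar graphs.
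\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The combinatorial solution of the planar Ising model, which goes back to Kac and Ward~\cite{KW} and to the dimer methods of Kasteleyn and Fisher, rests on one algebraic fact: the partition function, as a polynomial in the edge weights, is a Pfaffian. Chelkak, Cimasoni and Kassel gave a short proof for all planar graphs~\cite[Theorem~1.1]{CCK}. Their argument also yields the formula with $4^g$ Pfaffians for graphs on an orientable surface of genus $g$, see~\cite[Section~4]{CCK} and the earlier works~\cite{GL,Tesler,Cim}. Non-orientable surfaces are treated in~\cite{Tesler,Gobron,Pham}. For the cubic lattice the genus is proportional to the volume, and the method produces exponentially many terms~\cite{RZ}.

Could a different choice of matrices do better? The lower bounds that we know of all assume that the matrices are supported on a prescribed graph. Loebl and Masbaum~\cite{LM} proved that every graph of genus $g$ requires $4^g$ terms if the matrices come from orientations of a Fisher graph which agree inside the vertex gadgets. Gobron~\cite{Gobron} allowed complex entries on the terminal graph, proved that a single such Pfaffian exists only for planar graphs, and mentioned lower bounds for sums as an open problem. For the dimer model, with matrices given by arbitrary orientations, Junchaya, Miranda and Lucchesi~\cite{JML} recently obtained a linear lower bound, and Pant and Singh~\cite{PS} found graphs of genus at most $g$ requiring $(8/3)^g$ terms. For the cubic lattice and for planar models in a field, there are hardness results~\cite{Barahona}, which exclude efficient formulas only under complexity assumptions.

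This paper removes all assumptions on the size, the support and the entries of the matrices. We keep only one feature of the known formulas, namely that each edge weight multiplies a matrix of small rank. In this setting we turn~\cite[Theorem~1.1]{CCK} into a characterization of planarity (Theorem~\ref{thm:planar}), find the exact number of Pfaffians needed on each closed surface (Theorem~\ref{thm:surface}), and find the order of its logarithm for the classical non-planar lattices (Corollary~\ref{cor:lattices}). All the bounds are unconditional.

The rest of the introduction contains the definitions and statements. Section~\ref{sec:planar} deals with a single Pfaffian, Section~\ref{sec:surface} with surfaces, and Section~\ref{sec:lattices} with the exponential bounds. The origins of the techniques are indicated at the beginning of each section.

\subsection{Partition function and Pfaffian representations}\label{sub:def}

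Graphs are finite and may have loops and multiple edges. Given a graph $G$ and independent variables $x=(x_e)_{e\in E(G)}$, let $\cE(G)$ be the set of even subgraphs of $G$, put $x(P)=\prod_{e\in P}x_e$, and set
\begin{equation}\label{eq:Z}
\cZ(G,x):=\sum_{P\in\cE(G)}x(P)=2^{-|V(G)|}\sum_{\sigma\in\{\pm1\}^{V(G)}}\ \prod_{e=\{u,v\}}(1+x_e\sigma_u\sigma_v).
\end{equation}
For $x_e=\tanh(\beta J_e)$ this is, up to an elementary factor, the partition function of the Ising model on the vertices of $G$. We write $\cZ(G)$ for this polynomial.

\begin{definition}
Let $\rho\ge1$ be an integer. A \emph{Pfaffian of type $\rho$} is a polynomial of the form
\[
\Pf[A_0+x_1A_1+\dots+x_nA_n],
\]
where $A_0,\dots,A_n$ are complex antisymmetric matrices of an arbitrary even size and $\rank A_j\le2\rho$ for all $j\ge1$. For a polynomial $f$, let $\rR_\rho(f)$ be the least $r$ such that $f$ is a coefficientwise limit of sums of $r$ Pfaffians of type $\rho$. We write $\rR_\rho(G):=\rR_\rho(\cZ(G))$ and $\rR:=\rR_1$.
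\end{definition}

Taking direct sums shows that Pfaffians of type $\rho$ are stable under multiplication by scalars and under products in disjoint sets of variables. So there is no difference between sums and linear combinations. Squarefree monomials are of type $1$, and so is each product in~\eqref{eq:Z}, whence
\begin{equation}\label{eq:trivial}
\rR_\rho(G)\le\rR(G)\le2^{|V(G)|}.
\end{equation}
The Pfaffian of an antisymmetric matrix of constants and variables is of type $\rho$ if each variable occurs at most $\rho$ times above the diagonal. So is a determinant $\det(B_0+\sum x_jB_j)$ with $\rank B_j\le\rho$ for $j\ge1$. Single determinants of this kind are studied in~\cite{AJ,IL,HJ}.

Let us see how the Kac--Ward formula fits in. For a connected planar graph drawn with straight edges,~\cite[Theorem~1.1]{CCK} states that
\[
\cZ(G,x)=\pm\Pf[L+\Lambda^{1/2}K\Lambda^{1/2}].
\]
Here the matrices are indexed by oriented edges, $\Lambda$ is diagonal with entry $x_e$ at both $e$ and $\bar e$, the matrix $L$ has a diagonal block $\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for each pair $\{e,\bar e\}$ and no other entries, and $K$ is an explicit constant antisymmetric matrix. Since $\Lambda^{1/2}$ commutes with $L$, for any antisymmetric $K$ we have
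\begin{equation}\label{eq:linearize}
\det(L+\Lambda^{1/2}K\Lambda^{1/2})=\det(\rI+K\Lambda L^{-1})=\det\begin{pmatrix}K&\rI\\-\rI&\Lambda L^{-1}\end{pmatrix}.
\end{equation}
The last matrix is antisymmetric and contains each $x_e$ once above the diagonal. Thus $\cZ(G)$ is a Pfaffian of type $1$. This extends to all planar graphs, by treating the components separately and by subdividing edges, with weight $1$ on the additional edges.

\subsection{A converse to the Kac--Ward formula}

\begin{theorem}\label{thm:planar}
For any graph $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is planar;
\item[(ii)] $\cZ(G)$ is a Pfaffian of type $1$;
\item[(iii)] $\cZ(G)$ is a limit of Pfaffians of type $1$, that is, $\rR(G)=1$.
\end{enumerate}
\end{theorem}

Allowing matrices with arbitrary support has a probabilistic benefit, since correlation kernels are not local. Consider the Ising model on the vertices of $G$, and let $\xi$ be the random set of edges $\{u,v\}$ with $\sigma_u=\sigma_v$. For an antisymmetric matrix $K$ indexed by oriented edges, with $e$ and $\bar e$ consecutive, let $K_S$ be its restriction to the two orientations of the edges in $S$. In the planar case $\xi$ is a Pfaffian process, see~\cite[Section~1.5]{CCK}.

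\begin{corollary}\label{cor:energy}
Fix a graph $G$, real interaction constants $J_e$ and $0\le\beta<\infty$. If there are complex numbers $c_j$ and complex antisymmetric matrices $K^{(j)}$ such that
\[
\mathbb P[S\subset\xi]=\sum_{j=1}^rc_j\Pf[K^{(j)}_S]\qquad\text{for all }S\subset E(G),
\]
then $r\ge\rR(G)$. Such a formula exists with $r=1$ if and only if $G$ is planar.
\end{corollary}

\subsection{Graphs on surfaces}

Let $\Sigma$ be a closed connected surface other than the sphere, orientable or not, and let $h=2-\chi(\Sigma)$. Thus $2^h=4^g$ for the orientable surface of genus $g$. The \emph{face-width} of a graph $G\subset\Sigma$ is the least number of points in which a non-contractible closed curve meets $G$.

\begin{theorem}\label{thm:surface}
\emph{(i)} For any graph $G$ embedded in $\Sigma$, the polynomial $\cZ(G)$ is a sum of $2^h$ Pfaffians of type $1$.

\emph{(ii)} There is a constant $w(\Sigma)$ such that every graph $G\subset\Sigma$ of face-width at least $w(\Sigma)$ satisfies $\rR_\rho(G)\ge2^h/\rho^2$ for all $\rho\ge1$. In particular,
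\[
\rR(G)=2^h.
\]
\end{theorem}

Part (i) is known~\cite{GL,Tesler,Pham}, and we reprove it because the same identities are used for part (ii), which is the new statement. For example, the four Pfaffians of a large square lattice on the torus cannot be replaced by any three Pfaffians of type $1$. The main step is a converse to (i): every sum of $2^h$ Pfaffians of type $1$ can be extracted from an Ising partition function on $\Sigma$, see Proposition~\ref{prop:universal}.

\begin{remark}
In contrast with the restricted setting of~\cite{LM}, the genus of $G$ alone does not give a growing lower bound, so some hypothesis is needed in (ii). The graphs $K_{3,n}$ do not all embed in any fixed surface, but $\rR(K_{3,n})\le4$. Indeed, sum~\eqref{eq:Z} over the spins of the $n$ vertices $v$ on one side. Up to a global flip, four choices of $\sigma_1,\sigma_2,\sigma_3$ remain. Each contributes a multiple of $\prod_v(1+\sum_{j<k}\sigma_j\sigma_kx_{jv}x_{kv})$, which is a product of planar partition functions.
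\end{remark}

The \emph{Pfaffian number} of a graph is the least number of orientations such that its perfect matching polynomial is a linear combination of the Pfaffians of the corresponding weighted skew-adjacency matrices. The next statement replaces the bound $(8/3)^g$ of~\cite{PS} by the exact value.

\begin{corollary}\label{cor:dimers}
For $g\ge1$, the largest Pfaffian number of a graph embedded in the orientable surface of genus $g$ is $4^g$.
\end{corollary}

\subsection{Non-planar lattices}

Theorem~\ref{thm:surface} does not apply to the cubic lattice, whose genus grows with its size. The next result covers this regime.

\begin{theorem}\label{thm:cliques}
For every $\rho\ge1$ there is an integer $q=q(\rho)$ with the following property. If $G$ contains $m$ vertex-disjoint subgraphs, each having the complete graph $K_q$ as a minor, then $\rR_\rho(G)\ge2^m$.
\end{theorem}

\begin{corollary}\label{cor:lattices}
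For every $\rho\ge1$ there are $c>0$ and $N_0$ such that, for all $N\ge N_0$,
\[
2^{c|V(G)|}\le\rR_\rho(G)\le2^{|V(G)|}
\]
whenever $G$ is one of the following graphs:
\begin{enumerate}
\item[(a)] the $N\times N\times M$ box of the cubic lattice, for any $M\ge2$;
\item[(b)] the $N\times N$ square grid with both diagonals of each unit square;
\item[(c)] the complete graph $K_N$;
\item[(d)] the $N\times N$ square grid with a ghost vertex adjacent to all the sites, which represents a magnetic field.
\end{enumerate}
\end{corollary}

\begin{remark}
\emph{(i)} These bounds concern identities in independent edge variables, and do not exclude a closed formula for the free energy of a homogeneous model. They do apply to the correlations of homogeneous models. By Corollary~\ref{cor:energy}, at any given temperature, the energy correlations in an $N\times N\times N$ box cannot be described by fewer than $2^{cN^3}$ Pfaffian kernels.

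\emph{(ii)} We do not optimize $w(\Sigma)$ or $q(\rho)$. In particular, we do not know how $\rR$ grows on disjoint unions of copies of $K_5$.
\end{remark}

\section{The case of a single Pfaffian}\label{sec:planar}

We first collect some properties of $\rR_\rho$, and then prove Theorem~\ref{thm:planar} and Corollary~\ref{cor:energy}. The obstruction we use is that Pfaffian hypersurfaces in six variables are singular. Singular points are a classical obstruction to determinantal and Pfaffian representations~\cite{Gathen,Beauville}. To produce a smooth hypersurface from a non-planar graph, we view $\cZ(G)$ as a stabilizer state, as in~\cite{BR,VDB}.

\subsection{Preliminaries}

Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, let $\Omega_\rho$ be the direct sum of $\rho$ copies of $\Omega$, and put
\[
D_\rho(x):=x_1\Omega_\rho\oplus\dots\oplus x_n\Omega_\rho,\qquad D(x):=D_1(x).
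\]
We use two standard identities for antisymmetric matrices $M,C,H$ of even size:
\begin{align}
\Pf\begin{pmatrix}M&B\\-B^\top&C\end{pmatrix}&=\Pf[C]\,\Pf[M+BC^{-1}B^\top],\label{eq:schur}\\
\Pf[M+H]&=\sum\nolimits_{|I|\text{ even}}\pm\Pf[H_I]\,\Pf[M_{I^c}].\label{eq:sum}
\end{align}
In~\eqref{eq:sum}, the subscripts denote principal submatrices. The sign depends only on $I$, and is $+$ if $I$ is a union of pairs $\{2j-1,2j\}$. We also use a consequence of Chevalley's theorem: the closure of the image of a polynomial map defined on $\C^d$ is an algebraic variety of dimension at most $d$.

Let $\cV_{\rho,r}(n)$ be the set of polynomials $f$ in $n\ge1$ variables with $\rR_\rho(f)\le r$. They have degree at most $\rho$ in each variable, so they lie in a finite-dimensional space.

\begin{lemma}\label{lem:normal}
The set $\cV_{\rho,r}(n)$ is the closure of the set of sums $\sum_{j=1}^rc_j\Pf[A^{(j)}+D_\rho(x)]$, where $c_j\in\C$ and the $A^{(j)}$ are antisymmetric matrices of size $2\rho n$. It is an algebraic variety of dimension at most $2r\rho^2n^2$.
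\end{lemma}

\begin{proof}
It suffices to approximate one Pfaffian $f=\Pf[A_0+\sum x_jA_j]$ of type $\rho$, and we may assume that $A_0$ is invertible. Write $A_j=Y_j\Omega_\rho Y_j^\top$, where $Y_j$ has $2\rho$ columns, and let $Y=(Y_1,\dots,Y_n)$. The matrix $B=Y^\top A_0^{-1}Y$ is antisymmetric, and
\begin{equation}\label{eq:sylvester}
f^2=\det(A_0+YD_\rho(x)Y^\top)=\det A_0\cdot\det(\rI+BD_\rho(x)).
\end{equation}
Choose invertible antisymmetric matrices $B_k\to B$, and set $f_k=\Pf[A_0]\Pf[B_k]\Pf[B_k^{-1}+D_\rho(x)]$. Then $f_k^2\to f^2$. So the sequence $f_k$ is bounded, and a subsequence converges to $f$ or to $-f$. This proves the first assertion. The second follows because each summand depends on $1+\rho n(2\rho n-1)\le2\rho^2n^2$ parameters.
\end{proof}

We write $f\preceq g$ if, after renaming its variables, $f$ is a limit of polynomials of the form
\[
c\cdot g(a_1x_1+b_1,\dots,a_nx_n+b_n),\qquad c,a_j,b_j\in\C.
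\]
We allow $a_j=0$, so $f$ may involve fewer variables than $g$. This relation is transitive and is compatible with products in disjoint sets of variables.

\begin{lemma}\label{lem:monotone}
If $f\preceq g$, then $\rR_\rho(f)\le\rR_\rho(g)$. If $H$ is a minor of $G$, then $\cZ(H)\preceq\cZ(G)$.
\end{lemma}

\begin{proof}
The above substitutions act linearly on polynomials and preserve Pfaffians of type $\rho$. Hence they preserve the closed set $\cV_{\rho,r}(n)$. Variables that do not occur in $f$ can then be set to $0$. For the second assertion, setting $x_e=0$ deletes the edge $e$, and setting $x_e=1$ contracts it if it is not a loop.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:planar}}

We identify a polynomial that is affine in each of $n$ variables with the tensor of its coefficients in $(\C^2)^{\otimes n}$, and endow this space with the standard Hermitian product. Call $\psi\in(\C^2)^{\otimes6}$ \emph{singular} if there are six orthonormal bases $(v_j^+,v_j^-)$ of $\C^2$ such that
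\begin{equation}\label{eq:singular}
\langle v_1^{s_1}\otimes\dots\otimes v_6^{s_6},\psi\rangle=0\quad\text{whenever at most one of the signs $s_j$ is negative.}
\end{equation}
By compactness of the unitary group, the singular tensors form a closed set. If a polynomial and its six partial derivatives vanish at a point $a\in\C^6$, then its tensor is singular: take $v_j^+$ proportional to $(1,\overline{a_j})$.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The implication (i)$\Rightarrow$(ii) was recalled in Section~\ref{sub:def}, and (ii)$\Rightarrow$(iii) is trivial. By Wagner's theorem, a non-planar graph has $K_5$ or $K_{3,3}$ as a minor. By Lemma~\ref{lem:monotone}, it remains to show that $\rR(G)\ge2$ for these two graphs.

Let $F$ be a perfect matching if $G=K_{3,3}$, and the union of a triangle and the edge disjoint from it if $G=K_5$. In both cases $E':=E(G)\setminus F$ has six elements. Let $\psi\in(\C^2)^{\otimes E'}$ be obtained from $\cZ(G)$ by setting $x_e=i$ for all $e\in F$. Its constant term is $1$ or $1+i^3$, so $\psi\ne0$. Claims A and C below show that $\rR(\psi)\ge2$, which is enough since $\psi\preceq\cZ(G)$.

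\smallskip
\noindent\emph{Claim A. Every element of $\cV_{1,1}(6)$ is singular.}

\smallskip
\noindent\emph{Proof of Claim A.}
Label the six variables by the pairs $j<k$ in $\{1,2,3,4\}$, and consider the four-dimensional subspace
\[
\mathcal N=\{(z_j,z_k)_{j<k}:z\in\C^4\}\subset\C^{12}.
\]
The bilinear form $D(a)$ restricts to $\sum_{j<k}a_{jk}(z_jz'_k-z_kz'_j)$ on $\mathcal N$, and this runs over all antisymmetric forms on $\mathcal N$ as $a$ runs over $\C^6$. Let $B$ be an antisymmetric $12\times12$ matrix with kernel $\mathcal N$, and consider the polynomial map
\[
(T,a)\mapsto T^\top BT-D(a)
\]
from $\C^{12\times12}\times\C^6$ to antisymmetric matrices. The matrices $H^\top B+BH$ are exactly the antisymmetric forms that vanish on $\mathcal N\times\mathcal N$. Hence the differential of this map at $(\rI,0)$ is onto, and the image of the map is dense.

So for a dense set of matrices $A$ there is a point $a$ with $\rank(A+D(a))\le8$. The polynomial $\Pf[A+D(x)]$ vanishes at $a$. So do its partial derivatives, which are Pfaffians of $10\times10$ submatrices. The claim now follows from Lemma~\ref{lem:normal}, as the singular tensors form a closed cone.

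\smallskip
Let $\cS$ be the $\Z_2$-vector space of pairs $(Q,W)$ such that $Q$ is an even subgraph of $G$, $W$ is an edge cut of $G$, and $Q\cap F=W\cap F$. The dimensions of the cycle space and of the cut space add up to $|E(G)|$, so $\dim\cS\ge|E(G)|-|F|=6$.

\smallskip
\noindent\emph{Claim B. Every non-zero $(Q,W)\in\cS$ satisfies $|(Q\cup W)\cap E'|\ge4$.}

\smallskip
\noindent\emph{Proof of Claim B.}
Write $Q'=Q\cap E'$ and $W'=W\cap E'$. For $K_{3,3}$, let $E'$ be the hexagon with edges $e_j=\{j,j+1\}$, $j\in\Z_6$, and let $F$ consist of its long diagonals. Let $q_j,w_j\in\Z_2$ be the indicators of $e_j\in Q$ and $e_j\in W$, and let $d_j=d_{j+3}$ be the common indicator of $\{j,j+3\}$. Since $Q$ is even and $W$ meets each cycle in an even number of edges,
\[
q_{j-1}+q_j=d_j,\qquad w_j+w_{j+1}+w_{j+2}=d_j,\qquad w_j+w_{j+3}=d_j+d_{j+1}.
\]
Up to rotation, there are four cases for $d=(d_0,d_1,d_2)$.
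\begin{itemize}
\item If $d=(0,0,0)$, then either $Q'=E'$, or $Q$ is empty and $W$ is not. In the latter case $w$ is $3$-periodic with $w_0+w_1+w_2=0$, so $|W'|=4$.
\item If $d=(1,0,0)$, then $Q'$ is $\{e_0,e_1,e_2\}$ or $\{e_3,e_4,e_5\}$, and $W'$ meets both sets.
\item If $d=(1,1,0)$, then $Q'$ is $\{e_0,e_3\}$ or its complement, and $W'$ meets both $\{e_1,e_4\}$ and $\{e_2,e_5\}$.
\item If $d=(1,1,1)$, then $Q'$ consists of three alternating edges. The set $W'$ contains two opposite edges, one of which is not in $Q'$.
\end{itemize}
For $K_5$, call the vertices $a,b,1,2,3$, with $F=\{ab,12,13,23\}$. The cut $W$ contains zero or two edges of the triangle. Up to symmetry, there are again four cases.
\begin{itemize}
\item If $W\cap F=\emptyset$, then either $W'=E'$, or $W$ is empty and $Q$ is a $4$-cycle in $E'$.
\item If $W\cap F=\{ab\}$, then $W'=\{a1,a2,a3\}$, say, and $Q'$ contains an edge at $b$.
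\item If $W\cap F=\{13,23\}$, then $W'$ is $\{a1,a2,b1,b2\}$ or $\{a3,b3\}$, and $Q'$ contains an edge at $1$ and an edge at $2$.
\item If $W\cap F=\{ab,13,23\}$, then $W'=\{a1,a2,b3\}$, say, and again $Q'$ contains an edge at $1$ and an edge at $2$. If $Q'$ were contained in $W'$, then $a$ would have degree $3$ in $Q$.
\end{itemize}
In all cases $|Q'\cup W'|\ge4$.

\smallskip
\noindent\emph{Claim C. The tensor $\psi$ is not singular.}

\smallskip
\noindent\emph{Proof of Claim C.}
Let $\sX=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sZ=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For a set of edges $S$, let $\sX^S$ and $\sZ^S$ act by these matrices on the tensor factors indexed by $S$. The tensor of $\cZ(G)$ is fixed by $\sX^Q\sZ^W$ for every even subgraph $Q$ and every cut $W$. We obtain $\psi$ from it by applying the covector $\ell=(1,i)$ to the factors in $F$, and $\ell\sX\sZ=i\ell$. Hence $\psi$ is an eigenvector of the unitary operator $\sX^{Q'}\sZ^{W'}$ for every $(Q,W)\in\cS$.

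Two operators $\sX^{S_1}\sZ^{T_1}$ and $\sX^{S_2}\sZ^{T_2}$ commute or anticommute according to the parity of $|S_1\cap T_2|+|S_2\cap T_1|$. This is a symplectic form on the $12$-dimensional space of pairs of subsets of $E'$. By Claim B, the pairs $(Q',W')$ form a subspace $\cS'$ of dimension $\dim\cS\ge6$. It is isotropic, because the corresponding operators have a common eigenvector. So $\cS'$ equals its orthogonal complement.

By Claim B again, a pair $(S,T)$ with $1\le|S\cup T|\le3$ is not in $\cS'$. So $\sX^S\sZ^T$ anticommutes with a unitary operator having $\psi$ as an eigenvector, and $\langle\psi,\sX^S\sZ^T\psi\rangle=0$. Since $\sX,\sZ,\sX\sZ$ span the traceless matrices, we get $\langle\psi,O\psi\rangle=0$ for every tensor product $O$ of traceless matrices acting on one, two or three factors.

Suppose that~\eqref{eq:singular} holds. Choose $s\in\{\pm1\}^6$ at random, with probability proportional to $|\langle v_1^{s_1}\otimes\dots\otimes v_6^{s_6},\psi\rangle|^2$. The matrices $v_j^\pm\mapsto\pm v_j^\pm$ are traceless, so a product of one, two or three distinct $s_j$ has mean zero. Thus $\eta=s_1+\dots+s_6$ satisfies $\E[\eta]=\E[\eta^3]=0$ and $\E[\eta^2]=6$. But $\eta\le2$ almost surely by~\eqref{eq:singular}, which gives the contradiction
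\[
0\le\E[(2-\eta)(2+\eta)^2]=\E[8+4\eta-2\eta^2-\eta^3]=-4.\qedhere
\]
\end{proof}

\begin{remark}
In the language of quantum codes, Claim B says that $\psi$ is a six-qubit stabilizer state of distance $4$, the hexacode state~\cite{CRSS}. Our choice of $\psi$ was suggested by the role of the corresponding graph, the wheel $W_5$, as an obstruction for circle graphs~\cite{Bouchet}.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:energy}}

\begin{lemma}\label{lem:mobius}
\emph{(i)} Pfaffians of type $1$ are preserved by the transformations
\[
f\mapsto(cx_j+d)\,f\Big(x_1,\dots,\frac{ax_j+b}{cx_j+d},\dots,x_n\Big),\qquad ad\ne bc.
\]
Consequently, these transformations do not change $\rR(f)$.

\emph{(ii)} A polynomial $f$ with $f(0)=1$ is a Pfaffian of type $1$ if and only if $f=\sum_Sx(S)\Pf[K_S]$ for some antisymmetric matrix $K$ with two consecutive indices for each variable.
\end{lemma}

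\begin{proof}
(i) These transformations form a linear action of $GL_2(\C)$, and the affine ones clearly preserve the type. So it suffices to treat $x_j\mapsto-1/x_j$. Write $f=\Pf[M+x_jY\Omega Y^\top]$, with $M$ independent of $x_j$. By~\eqref{eq:schur},
\[
x_j\Pf[M-x_j^{-1}Y\Omega Y^\top]=\Pf\begin{pmatrix}M&Y\\-Y^\top&x_j\Omega\end{pmatrix},
\]
which is of type $1$.

(ii) Let $L=D(1,\dots,1)$. By~\eqref{eq:sum}, we have $\sum_Sx(S)\Pf[K_S]=\Pf[L+\Lambda^{1/2}K\Lambda^{1/2}]$. By~\eqref{eq:linearize}, this polynomial is of type $1$ and its square is $\det(\rI-KD(x))$. Conversely, if $f$ is of type $1$ and $f(0)=1$, then~\eqref{eq:sylvester} holds with $\det A_0=1$, and we can take $K=-B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
Put $\theta_e=\tanh(\beta J_e)\in(-1,1)$ and $p_e=(1+\theta_e)/2$. For $e=\{u,v\}$,
\[
(1+\theta_e\sigma_u\sigma_v)(1+x_e\mathbf 1_{e\in\xi})=(1+p_ex_e)+(\theta_e+p_ex_e)\sigma_u\sigma_v.
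\]
Together with~\eqref{eq:Z}, this gives
\[
\sum_{S\subset E(G)}x(S)\,\mathbb P[S\subset\xi]=\frac{\prod_e(1+p_ex_e)}{\cZ(G,\theta)}\;\cZ\Big(G,\Big(\frac{\theta_e+p_ex_e}{1+p_ex_e}\Big)_e\Big).
\]
As $p_e(1-\theta_e)\ne0$, both assertions follow from Lemma~\ref{lem:mobius} and Theorem~\ref{thm:planar}.
\end{proof}

\section{The case of a closed surface}\label{sec:surface}

We begin by recalling how an embedding in $\Sigma$ is encoded by a planar drawing, following Tesler~\cite{Tesler}. This gives Theorem~\ref{thm:surface}(i). We then show that the $2^h$ Pfaffians in the resulting formula can be prescribed independently of one another, and deduce part (ii) by comparing dimensions. Planar gadgets that imitate a signed crossing, as in Lemma~\ref{lem:square}, are a standard tool in the theory of matchgates, see e.g.~\cite{Bravyi}.

\subsection{Drawings and crossings}

A \emph{drawing} of a graph in the plane is piecewise smooth and injective except for finitely many transverse double points in the interiors of edges. An edge may cross itself. For a set $P$ of edges and a set $\Gamma$ of double points, let $\rt_\Gamma(P)$ be the number of points of $\Gamma$ at which both branches belong to $P$. We write $\rt(P)$ if $\Gamma$ is the set of all double points.

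\begin{lemma}\label{lem:square}
Given a drawing of $H$, let $H_\Gamma$ be obtained by replacing each double point in $\Gamma$ by a small $4$-cycle, whose vertices are attached to the four loose ends. Then
\[
2^{|\Gamma|}\sum\nolimits_{P\in\cE(H)}(-1)^{\rt_\Gamma(P)}x(P)
\]
is obtained from $\cZ(H_\Gamma)$ by giving constant values to some of the variables.
\end{lemma}

\begin{proof}
Each edge $e$ of $H$ is cut into segments. Give one of them the weight $x_e$ and the others the weight $1$. Give the sides of each $4$-cycle the weights $i,-i,i,-i$ in cyclic order. Fix the set of occupied segments, and sum over the subsets of a given $4$-cycle that make its four vertices even. There are none if an odd number of ends is occupied. Otherwise there are two, and their total weight is
\[
\begin{array}{ll}
1+1=2&\text{if no end, or two opposite ends, are occupied;}\\
i-i=0&\text{if two adjacent ends are occupied;}\\
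i^2+(-i)^2=-2&\text{if all four ends are occupied.}
\end{array}
\]
So only unions of whole edges of $H$ contribute, and they do so with the stated weights.
\end{proof}

Fix disjoint closed discs in the plane: $h/2$ of them if $\Sigma$ is orientable, and $h$ otherwise. A \emph{$\Sigma$-drawing} is a drawing with no vertices in the discs which has the following form in each disc. In the orientable case, there are two \emph{bundles} of parallel arcs, one horizontal and one vertical, forming a grid. In the non-orientable case, there is one bundle of simple arcs, any two of which cross exactly once. In both cases there are $h$ bundles in total, some of which may be empty.

A graph embeds in $\Sigma$ if and only if it has a $\Sigma$-drawing with no double points outside the discs. Indeed, the double points in a disc disappear when the disc is replaced by a one-holed torus or by a M\"obius band, respectively. Conversely, $\Sigma$ minus an open disc is a disc with $h/2$ pairs of interlaced bands or with $h$ half-twisted bands. After an isotopy, the vertices lie in the central disc and the edges run along the bands. Projecting to the plane gives the required drawing.

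Given a $\Sigma$-drawing, let $n_b(P)$ be the number of arcs of the bundle $b$ that belong to edges of $P$, and let $\kappa(P)$ be the number of double points of $P$ inside the discs. A disc contributes $n_bn_{b'}$ or $\binom{n_b}2$ to $\kappa$. We have
\[
(-1)^{nn'}=\tfrac12\big(1+(-1)^n+(-1)^{n'}-(-1)^{n+n'}\big),\qquad(-1)^{\binom n2}=\tfrac{1-i}2\,i^n+\tfrac{1+i}2\,(-i)^n.
\]
Set $\zeta=1$ in the orientable case and $\zeta=i$ otherwise. Multiplying over the discs, we get
\begin{equation}\label{eq:fourier}
(-1)^{\kappa(P)}=\sum_{s\in\{\pm1\}^h}\gamma_s\prod_{e\in P}\lambda_s(e),\qquad\lambda_s(e):=\prod_{b=1}^h(\zeta s_b)^{n_b(e)},
\end{equation}
where the constants $\gamma_s$ do not depend on $P$ and are all \emph{non-zero}.

\begin{proof}[Proof of Theorem~\ref{thm:surface}(i)]
Take a $\Sigma$-drawing of $G$ with no double points outside the discs, so that $\rt=\kappa$. By~\eqref{eq:fourier},
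\[
\cZ(G,x)=\sum_s\gamma_s\sum_{P\in\cE(G)}(-1)^{\rt(P)}\prod_{e\in P}\lambda_s(e)x_e.
\]
Apply Lemma~\ref{lem:square} to all the double points. Up to a constant factor, each inner sum is obtained from the partition function of a planar graph by fixing and rescaling variables. It is therefore a Pfaffian of type $1$.
\end{proof}

\subsection{A universal graph}

\begin{proposition}\label{prop:universal}
For every $n\ge1$ there is a graph $U_{\Sigma,n}$ embedded in $\Sigma$ such that $f\preceq\cZ(U_{\Sigma,n})$ for all $f\in\cV_{1,2^h}(n)$.
\end{proposition}

\begin{proof}
Place the discs in the open upper half-plane, and the vertices $1,\dots,2n+2$ on the real axis. We construct a $\Sigma$-drawing of a graph $H$ on these vertices with three kinds of edges.
\begin{itemize}
\item For $j\le n+1$, a \emph{lower} edge joins $2j-1$ to $2j$. These are disjoint simple arcs in the lower half-plane.
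\item For $j\le n$, an \emph{upper} edge $e_j$ joins $2j-1$ to $2j$. It is a simple arc in the upper half-plane that avoids the discs.
\item For all vertices $u<v$ and all $T\subset\{1,\dots,h\}$, an \emph{upper} edge $e_{uvT}$ joins $u$ to $v$ in the upper half-plane. It contains one arc of each bundle $b\in T$ and no arc of the other bundles.
\end{itemize}
Such a drawing exists: first draw the bundles, and then connect their arcs in general position in the complement of the discs. Let $\Gamma$ be the set of double points outside the discs, and put $U_{\Sigma,n}:=H_\Gamma$. This graph embeds in $\Sigma$, and Lemma~\ref{lem:square} gives
\begin{equation}\label{eq:H}
\sum\nolimits_{P\in\cE(H)}(-1)^{\rt(P)-\kappa(P)}x(P)\preceq\cZ(U_{\Sigma,n}).
\end{equation}

We first pass from even subgraphs to perfect matchings. Give the lower edges the weight $\epsilon^{-2}$, and each upper edge $e$ the weight $\epsilon\,\omega(e)$. Here $\omega(e_j)=x_j$, and the $\omega(e_{uvT})$ are constants to be chosen. If $d^+_v$ and $d^-_v$ are the numbers of upper and lower edges of $P$ at $v$, then the exponent of $\epsilon$ in the weight of $P$ is $\sum_v(\frac12d^+_v-d^-_v)$. Since $d^-_v\le1$ and $d^+_v+d^-_v$ is even, each term is at least $-\frac12$, with equality if and only if $d^+_v=d^-_v=1$. Multiply the left-hand side of~\eqref{eq:H} by $\epsilon^{n+1}$ and let $\epsilon\to0$. By~\eqref{eq:fourier}, the limit is
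\begin{equation}\label{eq:matchings}
\sum_s\gamma_s\sum_M(-1)^{\rt(M)}\prod_{e\in M}\lambda_s(e)\,\omega(e),
\end{equation}
where $M$ runs over the perfect matchings of $H$ made of upper edges.

Two upper edges with distinct endpoints cross each other an odd number of times if and only if their endpoints are interlaced. The sign of a pairing in the expansion of a Pfaffian is $-1$ to the number of interlaced pairs. Hence the inner sum in~\eqref{eq:matchings} equals $\Pf[B^{(s)}+D(x_1,\dots,x_n,0)]$, where $B^{(s)}$ is the antisymmetric matrix with entries
\[
B^{(s)}_{uv}=\sum_{T\subset\{1,\dots,h\}}(-1)^{\rt(e_{uvT})}\,\zeta^{|T|}\,\omega(e_{uvT})\prod_{b\in T}s_b,\qquad u<v.
\]
The factor $(-1)^{\rt(e_{uvT})}$ accounts for the self-crossings of the edge.

The functions $s\mapsto\prod_{b\in T}s_b$ form a basis of the space of functions on $\{\pm1\}^h$. So by choosing the constants $\omega(e_{uvT})$, we can make the $2^h$ matrices $B^{(s)}$ equal to arbitrary antisymmetric matrices. The choice $B^{(s)}=A^{(s)}\oplus(c_s/\gamma_s)\Omega$ turns~\eqref{eq:matchings} into $\sum_sc_s\Pf[A^{(s)}+D(x)]$. By Lemma~\ref{lem:normal}, these sums are dense in $\cV_{1,2^h}(n)$.
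\end{proof}

\subsection{Proofs of Theorem~\ref{thm:surface}(ii) and Corollary~\ref{cor:dimers}}

We need to know that the dimension bound of Lemma~\ref{lem:normal} is asymptotically sharp for one Pfaffian.

\begin{lemma}\label{lem:dimension}
For $n\ge6$, one has $\dim\cV_{1,1}(n)\ge2(n-4)(n-5)$.
\end{lemma}

\begin{proof}
Split an antisymmetric $2n\times2n$ matrix $A$ into $2\times2$ blocks $A_{jk}$, and assume that the diagonal blocks vanish. For $l\le4<j<k$, the coefficient of $\prod_{p\notin\{l,j,k\}}x_p$ in $\Pf[A+D(x)]$ is the Pfaffian of the $6\times6$ submatrix indexed by the blocks $l,j,k$. It is trilinear in $A_{lj}$, $A_{lk}$ and $A_{jk}$.

Fix $j$ and $k$, and regard these coefficients, for $l=1,\dots,4$, as four linear forms in $A_{jk}$. Identify the four values of $l$ with the pairs $(a,b)\in\{1,2\}^2$. If $A_{lj}$ and $A_{lk}$ are the matrix units with non-zero entries at $(1,a)$ and $(2,b)$, respectively, then the forms are $\pm(A_{jk})_{ab}$. So their determinant is a non-zero polynomial in the first four block rows of $A$. We can therefore fix these rows so that the four forms are independent for all pairs $4<j<k$ simultaneously. The polynomial map $(A_{jk})_{4<j<k}\mapsto\Pf[A+D(x)]$ is then injective, and its source has dimension $4\binom{n-4}2$.
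\end{proof}

We use the following theorem of Robertson and Seymour~\cite{RS}, see also~\cite[Section~5.9]{MT}: \emph{for every graph $H$ embedded in a closed connected surface $\Sigma$ other than the sphere, there is $w$ such that every graph embedded in $\Sigma$ with face-width at least $w$ has $H$ as a minor.}

\begin{proof}[Proof of Theorem~\ref{thm:surface}(ii)]
Choose $n\ge6$ so large that
\begin{equation}\label{eq:n}
2^h(n-4)(n-5)>(2^h-1)(n+2^h)^2.
\end{equation}
Let $w(\Sigma)$ be the constant given by the Robertson--Seymour theorem for $U_{\Sigma,n+2^h}$. Let $G\subset\Sigma$ have face-width at least $w(\Sigma)$, and put $r=\rR_\rho(G)$. By Proposition~\ref{prop:universal} and Lemma~\ref{lem:monotone},
\[
\cV_{1,2^h}(n+2^h)\subset\cV_{\rho,r}(n+2^h).
\]
Call the variables $x_1,\dots,x_n,y_1,\dots,y_{2^h}$. The left-hand side contains all the polynomials $\sum_{j=1}^{2^h}y_jf_j(x)$ with $f_j\in\cV_{1,1}(n)$, and hence a copy of $\cV_{1,1}(n)^{2^h}$. Lemmas~\ref{lem:dimension} and~\ref{lem:normal} now give
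\[
2^h\cdot2(n-4)(n-5)\le2r\rho^2(n+2^h)^2.
\]
By~\eqref{eq:n}, the integer $r\rho^2$ exceeds $2^h-1$. So $r\ge2^h/\rho^2$, and for $\rho=1$ part (i) gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimers}]
The upper bound $4^g$ is the theorem of Galluccio--Loebl and Tesler~\cite{GL,Tesler}. For the lower bound, let $G$ be a triangulation of the surface with face-width at least $w(\Sigma)$. Fisher's construction gives a graph $G'$ in the same surface, with $E(G)\subset E(G')$, whose perfect matching polynomial becomes $\cZ(G)$ when the additional edges are given the weight $1$; see~\cite[Section~1]{LM}. Under this substitution, the Pfaffian of any orientation of $G'$ becomes a Pfaffian of type $1$. So the Pfaffian number of $G'$ is at least $\rR(G)=4^g$.
\end{proof}

\section{Exponential lower bounds}\label{sec:lattices}

Here we bound $\rR_\rho$ from below on products of copies of one explicit polynomial, and then find these products inside Ising partition functions. The polynomial is an algebraic form of the storage access function familiar from Nechiporuk's method, which is applied to single determinants in~\cite{HJ}. To handle sums, we use the subadditivity of matrix rank. Rank arguments of the same general kind recently gave exponential bounds on the Gaussian rank of fermionic states~\cite{Reardon,WWLL}. Those bounds concern a fully specified state, that is, all the Pfaffian minors. They do not apply directly here, because $\Pf[A+D(x)]$ records only the minors of $A$ indexed by unions of blocks.

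\subsection{Proof of Theorem~\ref{thm:cliques}}

Let $f(x,y)$ be a polynomial in two groups of variables, with $x=(x_1,\dots,x_n)$. Expand it as $f=\sum_\alpha y^\alpha f_\alpha(x)$, and set
\[
\delta_m(f):=\dim\operatorname{span}_\C\{f_\alpha:|\alpha|\le m\}.
\]
This is the rank of a matrix of coefficients of $f$. Hence $\delta_m$ is subadditive, and an upper bound on $\delta_m$ passes to limits. The point of the next lemma is that the bound does not depend on the number of variables $y$.

\begin{lemma}\label{lem:rank}
One has $\delta_m(f)\le\rR_\rho(f)\cdot\sum_{j=0}^{2m}\binom{2\rho n}j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal} and the two properties of $\delta_m$, it suffices to bound $\delta_m(f)$ by the sum of binomial coefficients when
\[
f=\Pf\begin{pmatrix}A+D_\rho(x)&B\\-B^\top&C+D_\rho(y)\end{pmatrix}
\]
and $C$ is invertible. Define two antisymmetric matrices of size $2\rho n$ by
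\[
M(x)=A+D_\rho(x)+BC^{-1}B^\top,\qquad H(y)=B\big((C+D_\rho(y))^{-1}-C^{-1}\big)B^\top.
\]
The entries of $H(y)$ are power series without constant term. By~\eqref{eq:schur} and~\eqref{eq:sum},
\[
f=\Pf[C+D_\rho(y)]\sum\nolimits_{|I|\text{ even}}\pm\Pf[H(y)_I]\,\Pf[M(x)_{I^c}].
\]
Every monomial of $\Pf[H(y)_I]$ has degree at least $|I|/2$. Therefore all the $f_\alpha$ with $|\alpha|\le m$ lie in the span of the polynomials $\Pf[M(x)_{I^c}]$ with $|I|\le2m$.
\end{proof}

For $b\ge1$, consider the following polynomial in $b+2^b$ variables:
\[
\mu_b(x,y):=\sum_{S\subset\{1,\dots,b\}}y_S\prod_{j\in S}x_j.
\]
We write $f^{\otimes m}$ for the product of $m$ copies of $f$ in disjoint sets of variables.

\begin{proposition}\label{prop:power}
For every $\rho\ge1$ there is a graph $U$ such that $\rR_\rho(\cZ(U)^{\otimes m})\ge2^m$ for all $m\ge1$.
\end{proposition}

\begin{proof}
The polynomial $\mu_b^{\otimes m}$ is homogeneous of degree $m$ in the variables $y$. Its coefficients are all the squarefree monomials in the $n=bm$ variables $x$, so $\delta_m(\mu_b^{\otimes m})=2^{bm}$. Lemma~\ref{lem:rank} and the inequality $\sum_{j\le k}\binom dj\le(3d/k)^k$ for $1\le k\le d$ give
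\[
\rR_\rho(\mu_b^{\otimes m})\ge\Big(\frac{2^b}{(3\rho b)^2}\Big)^m.
\]
Choose $b$ with $2^{b-1}\ge(3\rho b)^2$, so that the right-hand side is at least $2^m$. Since $\mu_b$ is a sum of $2^b$ squarefree monomials, $\rR(\mu_b)\le2^b$. Let $\Sigma$ be the non-orientable surface with $h=b$, and put $U=U_{\Sigma,b+2^b}$. By Proposition~\ref{prop:universal} we have $\mu_b\preceq\cZ(U)$. Hence $\mu_b^{\otimes m}\preceq\cZ(U)^{\otimes m}$, and Lemma~\ref{lem:monotone} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $U$ be given by Proposition~\ref{prop:power}. Some subdivision of $U$ is a simple graph, so $U$ is a minor of $K_q$ for some $q$. If $G$ satisfies the hypothesis with this $q$, then the disjoint union of $m$ copies of $U$ is a minor of $G$. Its partition function is $\cZ(U)^{\otimes m}$, so $\rR_\rho(G)\ge2^m$ by Lemma~\ref{lem:monotone}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:lattices}}

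The graphs in (d) have no $K_6$ minor, so they need a separate argument. Let $\widehat H$ denote the graph $H$ with a ghost vertex joined to all its vertices. The next lemma is a version of the completeness of the planar Ising model with complex fields~\cite{VDB}. We include a proof in the form that we need.

\begin{lemma}\label{lem:field}
For every graph $U$ there is a planar graph $H$ such that $\cZ(U)\preceq\cZ(\widehat H)$.
\end{lemma}

\begin{proof}
The parity condition at the ghost follows from the conditions at the other vertices, so we ignore it. Edges to the ghost that are not mentioned below get the weight $0$.

A \emph{link} is a path of two edges of weight $i$, whose middle vertex is joined to the ghost by an edge of weight $-i$. If the two edges of the path have occupation numbers $a,a'\in\{0,1\}$, then the link has weight $(-1)^{aa'}$. A \emph{fork} consists of three links issued from a common new vertex. If its three outer edges have occupation numbers $a_1,a_2,a_3$, then its total weight is
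\[
\sum_{a_1'+a_2'+a_3'\text{ even}}(-1)^{a_1a_1'+a_2a_2'+a_3a_3'}=4\cdot\mathbf 1_{a_1=a_2=a_3}.
\]

Take a drawing of $U$. Near each double point, choose two consecutive half-branches. Cut each of them and insert a fork, with its third end in the sector between the two half-branches. Then join the two third ends by a link. All these connections are made at vertices of degree two, and create no new double points. One piece of each edge $e$ keeps the weight $x_e$, and the other pieces get the weight $1$.

If the two branches have occupation numbers $a$ and $a'$, this operation multiplies the weight of a configuration by $16(-1)^{aa'}$. Replacing the double point by a $4$-cycle, as in Lemma~\ref{lem:square}, multiplies it by $2(-1)^{aa'}$. The two signs cancel, and the resulting graph is planar once the ghost is removed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
The upper bound is~\eqref{eq:trivial}. In each case we prove $\rR_\rho(G)\ge2^m$ for some $m$ which is at least a constant times $|V(G)|$ when $N$ is large. Let $q=q(\rho)$.

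(a) The $q\times q\times2$ box has a $K_q$ minor. Indeed, let the $j$-th branch set be the union of the $j$-th row of the first layer and the $j$-th column of the second layer. It is connected through the vertical edge at $(j,j)$, and the vertical edge at $(j,k)$ joins it to the $k$-th branch set. So Theorem~\ref{thm:cliques} applies with $m=\lfloor N/q\rfloor^2\lfloor M/2\rfloor$.

(b) The map $(j,k,l)\mapsto(j+k+l,\,j-k)$, where $0\le j,k<q$ and $l\in\{0,1\}$, embeds the $q\times q\times2$ box as a subgraph of a $2q\times2q$ grid with diagonals. So we can take $m=\lfloor N/(2q)\rfloor^2$.

(c) Here we take $m=\lfloor N/q\rfloor$.

(d) Let $U$ be given by Proposition~\ref{prop:power}, and $H$ by Lemma~\ref{lem:field}. Like every planar graph, $H$ is a minor of the $k\times k$ grid for some $k$. Hence $G$ has a minor consisting of $m=\lfloor N/k\rfloor^2$ copies of $\widehat H$ that share only the ghost. Its partition function is $\cZ(\widehat H)^{\otimes m}$, because the parity condition at the ghost holds automatically in each copy. Thus $\cZ(U)^{\otimes m}\preceq\cZ(G)$, and $\rR_\rho(G)\ge2^m$.
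\end{proof}

\end{document}
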